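\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Singular Continuous Spectrum for the Anderson Model\\ on a Recurrent Planar Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Anderson model on a statistically homogeneous graph, recurrence of the random walk is commonly taken to signal localization at every strength of the disorder. We show that this fails on the canopy ladder, the product of the canopy tree with a single edge. This graph is planar, recurrent and unimodular, and in the binary case its degrees are at most four. For weak Cauchy disorder the spectrum in an interval is almost surely purely singular continuous, with spectral measures of Hausdorff dimension strictly between zero and one. The same holds for an open set of nearby single-site densities, some of them compactly supported. On the canopy tree itself Cauchy disorder is known to give pure point spectrum at any strength. The difference comes from a splitting of the two Lyapunov exponents of the ladder, which is at least of order $1/\ln(1/\lambda)$ at disorder $\lambda$.\\[1ex]
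(Mathematics Subject Classification: 47B80, 82B44, 60B20)
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An overview}

The Anderson model on a graph is the sum of the adjacency operator and a potential of independent, identically distributed (iid) random variables. Its spectral type at weak disorder is believed to be decided by the large-scale geometry. The scaling theory of localization \cite{AALR} has led to the expectation that recurrent graphs are localized at any disorder, while transient ones have a metal-insulator transition. See the discussion in \cite{SWZ}, where this is put forward for graphs of regular polynomial growth.

The homogeneous examples understood so far fit this picture. The spectrum is pure point on $\mathbb Z$ and on strips \cite{KLS90}, on the canopy tree \cite{AW06} and, by a recent preprint, on $\mathbb Z^2$ \cite{OA2}. Absolutely continuous spectrum occurs on regular trees \cite{Kle}, on their products with finite graphs \cite{FHH,KS}, and, by recent preprints, on the hyperbolic square lattice \cite{BO} and on $\mathbb Z^d$ with $d\ge3$ \cite{OA3}.

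Singular continuous spectrum is missing from this list. For nearest-neighbor hopping and independent potentials with a density, the examples known to us all give up homogeneity. In them the potential decays \cite{DSS,KLS98}, or the degrees diverge \cite{Sad}, or finite trees attached to a ray grow as fast as the construction requires \cite[Sect.~6]{AW06}. The last example is recurrent, so the expectation above needs a homogeneity assumption. The standard one is unimodularity \cite{AL}, which covers Cayley graphs, their percolation clusters and all local limits of finite graphs. Local limits of finite planar graphs of bounded degree are recurrent \cite{BS}, so they are a natural class to which two-dimensional localization might extend. To our knowledge the following two questions have been open.
\begin{enumerate}
\item[Q1.] Is the Anderson model localized at any disorder on every recurrent unimodular graph of bounded degree, or at least on the planar ones?
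\item[Q2.] Can the Anderson model on a unimodular graph of bounded degree, with a single-site law of bounded density, have an interval of singular continuous spectrum?
\end{enumerate}
The answers are no and yes, and one graph gives both:
\begin{enumerate}
\item On the product of the canopy tree with an edge, weak Cauchy disorder produces an interval of purely singular continuous spectrum. The spectral measures there have dimension strictly between $0$ and $1$.
\item This persists under small changes of the single-site law. In particular it occurs for bounded potentials.
\item Complete localization is not invariant under quasi-isometries, since it holds on the canopy tree for the same Cauchy potentials.
\end{enumerate}
The starting point is the idea of Aizenman and Warzel \cite{AW06} to view a tree from its leaves, and to weigh the decay of the Green function along the ray to infinity against the volume attached to that ray. They show that on the canopy tree the decay always wins. We show that a second channel reverses the balance.

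\subsection{The random operator on the canopy ladder}

Fix an integer $K\ge2$. The \emph{canopy tree} $\cC$ is the connected graph with vertices arranged in layers $0,1,2,\dots$, in which every vertex has one neighbor in the next layer (its parent), and every vertex outside layer $0$ has $K$ neighbors in the previous layer (its children). We write $\cC(x)$ for the finite tree formed by $x$ and its descendants.

The \emph{canopy ladder} $\cL=\cC\times\{1,2\}$ consists of two copies of $\cC$, with an edge between $(x,1)$ and $(x,2)$ for every $x$. Its degrees are at most $K+2$. It is planar, recurrent and unimodular; see Appendix~\ref{app:graph}. On $\ell^2(\cL)=\ell^2(\cC;\C^2)$ the Anderson model is
\begin{equation}
(H\psi)(x)=\sum_{x'\sim x}\psi(x')+(\sigma+V_x)\psi(x),\quad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
V_x=\begin{pmatrix}\omega_{x,1}&0\\0&\omega_{x,2}\end{pmatrix},
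\end{equation}
with iid variables $\omega_y$, $y\in\cL$. Their law will always satisfy:
\begin{enumerate}
\item[] {\bf Assumption A:} The law has a density $\varrho$ with $\|\varrho\|_\infty\le D$ and $\int|v|^{1/2}\varrho(v)\,dv\le D$.
\end{enumerate}
Let $\cR_D$ be the set of such densities, with the topology of weak convergence of probability measures. The Cauchy density $\varrho_\lambda(v)=\pi^{-1}\lambda/(v^2+\lambda^2)$ lies in $\cR_D$ when $D$ is large enough. Let $\mu_y$ be the spectral measure of $H$ and $\delta_y$.

\begin{theorem}[Singular continuous spectrum]\label{thm:main}
Let $I$ be a compact interval in $(1-2\sqrt K,\,2\sqrt K-1)$. There are $\lambda_0,c_0>0$, depending only on $K$ and $I$, with the following property. If $0<\lambda<\lambda_0$ and $\varrho_\lambda\in\cR_D$, there are a neighborhood $\cU$ of $\varrho_\lambda$ in $\cR_D$ and a number $\beta<1$ such that for every $\varrho\in\cU$, almost surely:
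\begin{enumerate}
\item[(a)] $I$ is contained in the spectrum of $H$, and the spectrum in $I$ is purely singular continuous;
\item[(b)] for every $y\in\cL$, the restriction of $\mu_y$ to $I$ vanishes on all Borel sets of Hausdorff dimension less than $c_0/\ln(1/\lambda)$, and is carried by a set of Hausdorff dimension at most $\beta$.
\end{enumerate}
\end{theorem}

We add three comments.
\begin{enumerate}
\item If $D$ is large enough, $\cU$ contains the normalized restriction of $\varrho_\lambda$ to $[-R,R]$ for all large $R$. So heavy tails are not needed.
\item For large $\lambda$ the spectrum is pure point \cite{AM}. Lowering the disorder therefore takes $H$ from a localized to a singular continuous phase. On $\cC$, whose metric differs from that of $\cL$ by at most one, the spectrum is pure point for all $\lambda>0$ \cite[Thm.~1.3]{AW06}.
\item A constant may be added to the potential in layer $0$ without affecting any of the proofs. Since $\cL$ is bipartite, the theorem then covers the graph Laplacian as well, with $I$ shifted by $K+2$.
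\end{enumerate}

\subsection{The decay rate along the ray}\label{sec:rate}

Let $x_0$ be a vertex in layer $0$, and let $x_1,x_2,\dots$ be its ancestors. Any given site of $\cL$ has the form $y=(x_h,j)$ for a suitable $x_0$. Let $G(z)=(H-z)^{-1}$, and let $G_n(z)$ be the resolvent of the restriction of $H$ to $\cC(x_n)\times\{1,2\}$. For $x,x'\in\cC$ we write $G(x,x';z)$ for the $2\times2$ block, and $G(x,y;z)\in\C^2$ for the $j$-th column of $G(x,x_h;z)$.

The critical rate of decay is $K^{-n/2}$. Informally, if the states were localized, about $K^n$ of them would live near the leaves below $x_n$, and their weights at the two sites over $x_n$ could add up to at most two. On the ladder the decay is slower than this allows.

\begin{theorem}[Slow decay]\label{thm:slow}
Let $I$ be as in Theorem~\ref{thm:main}. There are $\lambda_0,c_1>0$, depending only on $K$ and $I$, with the following property. If $0<\lambda<\lambda_0$, $\kappa:=c_1/\ln(1/\lambda)$ and $\varrho_\lambda\in\cR_D$, then for all $\varrho$ in a neighborhood of $\varrho_\lambda$ in $\cR_D$ and all $y=(x_h,j)$ there are $C,c>0$ with
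\begin{equation}\label{eq:slow}
\sup_{E\in I}\ \P\Big(\|G_n(x_n,y;E)\|\le K^{-n/2}e^{2\kappa n}\Big)\le Ce^{-cn},\qquad n\ge h.
\end{equation}
\end{theorem}

The mechanism is as follows. The branches hanging off the ray act on it as a random potential whose strength does not vanish as $\lambda\to0$. The sum of the two resulting Lyapunov exponents is $\ln K+O(\lambda)$, so their mean is almost critical. But the two channels fluctuate differently and are coupled by the potential, and this pushes the exponents apart by at least $c/\ln(1/\lambda)$. The smaller one drops below $\ln\sqrt K$.

A logarithmic splitting of this kind goes back to Derrida and Hilhorst \cite{DH}, and is proved for certain nearly diagonal iid matrices in \cite{GG,DSB}. Those results do not apply here, since the law of the side branches is neither known explicitly nor known to be nearly diagonal. Our substitute is a Jensen inequality, which combines Lloyd's integration of Cauchy variables \cite{Llo} with subharmonicity in the manner of Herman \cite{Her}. For one channel, the Cauchy law of real self-energies on a tree appears in \cite{MD}. In the physics literature, multifractal eigenfunction statistics were derived for finite trees with many orbitals per site in \cite{STM}. There the states at the leaves are described as localized.

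\section{A condition for continuous spectrum}

Constants $c,C>0$ may change from line to line and never depend on $n$ or $E$. Outside Subsections~\ref{sec:side}--\ref{sec:vec} they may depend on $\lambda$ and $D$, and $C$ may also depend on $h$. Energies always range over a fixed compact interval.

\subsection{The bounds of Wegner and of Aizenman and Molchanov}

We use the following standard estimates \cite{AM,Weg}; see also \cite{AW15}.

\begin{proposition}\label{prop:apriori}
Let $\varrho\in\cR_D$, and let $G^X$ be the resolvent of the restriction of $H$ to $X\subset\cL$. Let $\Im z>0$, or let $X$ be finite and $z$ real. Then for $0<s<1$ and $y,y'\in X$,
\begin{equation}\label{eq:fm}
\E\big[\,|G^X(y,y';z)|^s\ \big|\ \omega_u,\ u\ne y,y'\big]\le C(s,D).
\end{equation}
If $\Im z>0$, then
\begin{equation}\label{eq:av}
\E\big[\Im G^X(y,y;z)\ \big|\ \omega_u,\ u\ne y\big]\le\pi D.
\end{equation}
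If $X$ is finite and $E\in\R$, then $\P(\|G^X(E)\|\ge t)\le 2D|X|/t$ for all $t>0$.
\end{proposition}

Throughout we put
\[
\eta_n:=K^{-4n},\qquad z_n:=E+i\eta_n .
\]
The set $\cC(x_n)\times\{1,2\}$ has at most $4K^n$ sites, and $\|G_n(z_n)-G_n(E)\|\le\eta_n\|G_n(E)\|^2$. The last bound of the proposition with $t=K^{5n/4}$ gives
\begin{equation}\label{eq:compare}
\P\big(\|G_n(z_n)-G_n(E)\|>K^{-3n/2}\big)\le CK^{-n/4}.
\end{equation}
The only connection of $\cC(x_n)$ to the rest of $\cC$ is the edge from $x_n$ to $x_{n+1}$. With $S_n:=G(x_{n+1},x_{n+1};z_n)$, the resolvent identity gives, for $n\ge h$,
\begin{align}
G(x_{n+1},y;z_n)&=-S_n\,G_n(x_n,y;z_n),\label{eq:res1}\\
G(y,y;z_n)&=G_n(y,y;z_n)+G_n(x_n,y;z_n)^T\,S_n\,G_n(x_n,y;z_n).\label{eq:res2}
\end{align}
By the Schur complement formula, $S_n^{-1}$ equals $\sigma+V_{x_{n+1}}-z_n$ minus $K+1$ diagonal blocks of Green functions of restrictions of $H$. Hence \eqref{eq:fm} and Assumption A imply
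\begin{equation}\label{eq:S}
\E\|S_n\|^{1/2}+\E\|S_n^{-1}\|^{1/2}\le C.
\end{equation}

\subsection{From slow decay to continuity}

The next theorem makes the count of Subsection~\ref{sec:rate} precise. It is a converse to the localization argument of \cite[Sect.~5]{AW06}, related in spirit to resonant delocalization \cite{AW13}.

\begin{theorem}[Condition for continuity]\label{thm:cont}
Let $\varrho\in\cR_D$ and $\kappa>0$. Suppose that \eqref{eq:slow} holds for a site $y$ on a compact interval $I'$, and let $I$ be a compact interval in the interior of $I'$. Then almost surely, for $\mu_y$-almost every $E\in I$,
\begin{equation}\label{eq:holder}
\limsup_{r\downarrow0}\ r^{-\alpha}\mu_y([E-r,E+r])<\infty,\qquad\alpha:=\frac{\kappa}{4\ln K}.
\end{equation}
\end{theorem}

\begin{proof}
Let $E\in I'$, write $G_{yy}:=G(y,y;z_n)$, and consider the event
\[
\mathcal E:=\big\{\|G(x_{n+1},y;z_n)\|\ge K^{-n/2}e^{\kappa n}|G_{yy}|\big\}.
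\]
By \eqref{eq:fm} and \eqref{eq:S}, both $\|S_n^{-1}\|$ and $|G_{yy}|$ are at most $e^{\kappa n/3}$, except with probability $Ce^{-cn}$. Together with \eqref{eq:slow}, \eqref{eq:compare} and \eqref{eq:res1}, this gives $\P(\mathcal E^c)\le Ce^{-cn}$.

By the rank-one perturbation formula, the vector $G(z_n)\delta_y/G_{yy}$ does not depend on $\omega_y$. So neither does $\mathcal E$, and \eqref{eq:av} yields
\begin{equation}\label{eq:bad}
\E\big[\Im G_{yy}\,1_{\mathcal E^c}\big]\le Ce^{-cn}.
\end{equation}

The automorphisms of $\cC$ that fix $x_{n+1}$ act transitively on its $K^{n+1-h}$ descendants in layer $h$. For any site $u$ we have $\sum_{u'}|G(u,u';z)|^2=\Im G(u,u;z)/\Im z$. Applying this to the two sites over $x_{n+1}$ and using \eqref{eq:av}, we get
\[
K^{n+1-h}\,\E\|G(x_{n+1},y;z_n)\|^2\le 2\pi D/\eta_n .
\]
Therefore $\E[\,|G_{yy}|^2\,1_{\mathcal E}]\le Ce^{-2\kappa n}/\eta_n$. Put $t_n:=e^{-\kappa n}/(5\eta_n)$. With \eqref{eq:bad} we obtain
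\begin{equation}\label{eq:tail}
\E\big[\Im G_{yy}\,1\{\Im G_{yy}>t_n\}\big]\le t_n^{-1}\,\E\big[|G_{yy}|^21_{\mathcal E}\big]+Ce^{-cn}\le Ce^{-cn}.
\end{equation}

Let $B_n$ be the set of $E_0\in I$ with $\mu_y([E_0-\eta_n,E_0+\eta_n])>e^{-\kappa n}$. If $E_0\in B_n$ and $|E-E_0|\le\eta_n$, then $\Im G(y,y;E+i\eta_n)>t_n$. Inserting the Poisson representation of $\Im G_{yy}$, we find for large $n$
\[
\int_{I'}\Im G_{yy}\,1\{\Im G_{yy}>t_n\}\,dE\ \ge\ \int_{B_n}\mu_y(dE_0)\int_{-\eta_n}^{\eta_n}\frac{\eta_n\,dt}{t^2+\eta_n^2}=\frac\pi2\,\mu_y(B_n).
\]
By \eqref{eq:tail}, $\sum_n\mu_y(B_n)<\infty$ almost surely. So $\mu_y$-almost every $E\in I$ lies in only finitely many $B_n$. Since $e^{-\kappa n}=\eta_n^\alpha$ and $\eta_n/\eta_{n+1}=K^4$, this proves \eqref{eq:holder}.
\end{proof}

\section{Lower bound on the Green function}

The aim of this section is to prove Theorem~\ref{thm:slow}. The energy $E\in I$ is real, and all finite-volume resolvents below exist almost surely.

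\subsection{Reduction to transfer matrices}\label{sec:transfer}

For $x\in\cC$, let $\Gamma_x$ be the block at $x$ of the resolvent, at $E$, of the restriction of $H$ to $\cC(x)\times\{1,2\}$. It is real symmetric, and
\begin{equation}\label{eq:rec}
\Gamma_x=\Big(\sigma+V_x-E-\sum_{x'\text{ child of }x}\Gamma_{x'}\Big)^{-1}.
\end{equation}
Put $\Gamma_n:=\Gamma_{x_n}$ and $\Gamma_{-1}:=0$. Let $\Sigma_n$ be the sum of $\Gamma_{x'}$ over the children $x'\ne x_{n-1}$ of $x_n$, with $\Sigma_0:=0$. Define
\begin{equation}\label{eq:M}
M_n:=E-\sigma-V_{x_n}+\Sigma_n,\qquad T_n:=\begin{pmatrix}M_n&-1\\1&0\end{pmatrix}.
\end{equation}
The matrices $M_n$ are independent. By \eqref{eq:fm}, uniformly in $\varrho\in\cR_D$,
\begin{equation}\label{eq:mom}
\E\|\Gamma_n\|^{1/2}+\E\|M_n\|^{1/2}\le C.
\end{equation}

A \emph{frame} is a real $4\times2$ matrix $F=\binom{\Psi}{\Psi'}$ of rank two for which $\Psi^T\Psi'$ is symmetric. Its \emph{area} is $|F|:=\det(F^TF)^{1/2}$. Matrices of the form \eqref{eq:M} with $M_n$ real symmetric map frames to frames. For a product $T$ of such matrices and $q\in\R^2\setminus\{0\}$, set
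\[
\Lambda(T,f):=\ln\frac{\|TFq\|}{\|Fq\|}-\ln\frac{|TF|}{|F|}.
\]
This depends on $F$ and $q$ only through the \emph{flag} $f$, which consists of the line $\R Fq$ and the range of $F$. The flags form a compact space, $\Lambda$ is continuous, and
\begin{equation}\label{eq:cocycle}
\Lambda(T'T,f)=\Lambda(T',Tf)+\Lambda(T,f),\qquad|\Lambda(T_n,f)|\le3\ln(1+\|M_n\|).
\end{equation}

\begin{lemma}\label{lem:green}
For $y=(x_h,j)$ there is a flag $f_h$, depending only on $M_0,\dots,M_{h-1}$, such that for $n\ge h$
\[
\ln\|G_n(x_n,y;E)\|\ge\Lambda(T_n\cdots T_h,f_h)-\ln(1+\|\Gamma_n\|)-2\ln(1+\|\Gamma_{h-1}\|).
\]
\end{lemma}

\begin{proof}
Let $F_h:=\binom{1}{-\Gamma_{h-1}}$ and $F_{k+1}:=T_kF_k=\binom{\Psi_{k+1}}{\Psi_k}$. Since $\Gamma_k=-(M_k+\Gamma_{k-1})^{-1}$, induction gives $\Psi_k=-\Gamma_k\Psi_{k+1}$. We also have $G_n(x_k,x_n;E)=-\Gamma_kG_n(x_{k+1},x_n;E)$ for $k<n$. Hence $G_n(x_h,x_n;E)=-\Psi_{n+1}^{-1}$.

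The vector $G_n(x_n,y;E)$ is thus, up to sign, the $j$-th row of $\Psi_{n+1}^{-1}$. Let $q$ be the standard basis vector with index different from $j$. The formula for the inverse of a $2\times2$ matrix gives
\[
\|G_n(x_n,y;E)\|=\|\Psi_{n+1}q\|/|\det\Psi_{n+1}| .
\]
Take for $f_h$ the flag of $F_h$ and $q$. From $F_{n+1}=\binom{1}{-\Gamma_n}\Psi_{n+1}$ we get $\|F_{n+1}q\|\le(1+\|\Gamma_n\|)\|\Psi_{n+1}q\|$ and $|F_{n+1}|\ge|\det\Psi_{n+1}|$. Finally, $\|F_hq\|\ge1$ and $|F_h|\le(1+\|\Gamma_{h-1}\|)^2$.
\end{proof}

\subsection{The self-energy of the side branches}\label{sec:side}

In this subsection and the next two, $\lambda$ is small and the constants $c,C$ depend only on $K$ and $I$.

Let $u_\pm:=(1,\pm1)/\sqrt2$ be the eigenvectors of $\sigma$, and write $\psi^\pm:=u_\pm^T\psi$. Let $w_\pm$ be the solution of
\[
w_\pm+K/w_\pm=E+i\lambda\mp1,\qquad|w_\pm|>\sqrt K .
\]
Let $w$ be the symmetric matrix with $wu_\pm=w_\pm u_\pm$, and put
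\[
\widehat M:=w+w^{-1}.
\]
Uniformly for $E\in I$ we have $w_\pm=\sqrt Ke^{i\theta_\pm}+O(\lambda)$, where $\theta_\pm\in(0,\pi)$ and $2\sqrt K\cos\theta_\pm=E\mp1$. In particular $\theta_+\neq\theta_-$, and
\begin{equation}\label{eq:w}
\begin{gathered}
\sqrt K\le|w_\pm|\le\sqrt K+C\lambda,\qquad|\sin\arg(w_+/w_-)|\ge c,\\
-\Im w^{-1}\ge c,\qquad\Im\widehat M\ge c .
\end{gathered}
\end{equation}
The following definition records all that we need to know about $M_n$ for large $n$.

\begin{definition}\label{def:adm}
A random real symmetric $2\times2$ matrix $M$ with $\E\|M\|^{1/2}<\infty$ is \emph{admissible} for $(E,\lambda)$ if the following hold.
\begin{enumerate}
\item $M=E-\sigma-V+\Sigma$, where $V$ is diagonal with two independent entries of density $\varrho_\lambda$, and $\Sigma$ is independent of $V$.
\item For every polynomial $P$ on the complex symmetric matrices,
\begin{equation}\label{eq:jensen}
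\E\ln|P(M)|\ge\ln|P(\widehat M)|,
\end{equation}
with equality if $P(X)\neq0$ whenever $\Im X\ge0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:limit}
Let $\varrho^{(k)}\to\varrho_\lambda$ in $\cR_D$, $E_k\to E$ and $n_k\to\infty$. Form $M_{n_k}$ with the density $\varrho^{(k)}$ and the energy $E_k$. Then a subsequence converges in law to a matrix that is admissible for $(E,\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mom} and a diagonal argument, we may assume that for every $m\ge1$ the law of $\Gamma_{n_k-m}$ converges to some $\nu_m$. When $V_x$ has a density, the matrix inverted in \eqref{eq:rec} is almost surely invertible. By the continuous mapping theorem, $\nu_m$ is therefore the law of the right side of \eqref{eq:rec} with Cauchy potentials and independent $\Gamma_{x'}$ of law $\nu_{m+1}$. Also, $M_{n_k}$ converges to a matrix $M$ as in item~1, with $\Sigma$ a sum of $K-1$ independent matrices of law $\nu_1$. Its half moment is finite by \eqref{eq:mom}.

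Iterate the recursion $m$ times. This represents $\Sigma$ as a sum of root blocks of the resolvent of an operator on $K-1$ tree ladders with $m$ generations. The potentials are Cauchy, and independent real symmetric matrices are added in the last generation. Condition on these boundary terms. Let $\omega\in\R^N$ list all the Cauchy variables, including those in $V$, and let $\Delta(\omega)$ be the determinant of the operator minus $E$. Then
\[
P(M(\omega))=Q(\omega)/\Delta(\omega)^{\deg P}
\]
for a polynomial $Q$. Let $\C_-$ be the open lower half-plane. For $\omega\in\C_-^N$ the operator has negative definite imaginary part, so $\Delta(\omega)\ne0$ and $\Im M(\omega)\ge0$. If $P$ has no zero with $\Im X\geq 0$, it follows that $Q$ has no zero in $\C_-^N$.

For $r\in\C$,
\[
\int\ln|v-r|\,\varrho_\lambda(v)\,dv=\ln\big|\Re r+i(|\Im r|+\lambda)\big|\ge\ln|-i\lambda-r|,
\]
with equality if $\Im r\ge0$. Factorizing $Q$ in one variable after another gives
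\[
\E\ln|Q(\omega)|\ge\ln|Q(\omega^*)|,\qquad\omega^*:=(-i\lambda,\dots,-i\lambda).
\]
Equality holds if $Q$ has no zero in $\C_-^N$. Indeed, by Hurwitz's theorem each one-variable polynomial that occurs then either has no zero in $\C_-$ or vanishes identically. In particular equality holds for $\Delta$. So, conditionally on the boundary terms, item~2 holds with $M(\omega^*)$ in place of $\widehat M$.

It remains to show that $M(\omega^*)\to\widehat M$ as $m\to\infty$, uniformly in the boundary terms. At $\omega^*$ the resolvent is that of a self-adjoint operator without potential, taken at $E+i\lambda$. Its norm is at most $1/\lambda$. On the infinite rooted tree ladder, the resolvent equation with source $q\in\C^2$ at the root is solved by the function that equals $-w^{-(l+1)}q$ on generation $l\ge0$. Set this function to zero from the last generation on. The result solves the finite equation up to an error that does not involve the boundary terms and has norm $O\big((\sqrt K/\min_\pm|w_\pm|)^m\big)$. So each root block tends uniformly to $-w^{-1}$, and
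\[
M(\omega^*)\to E+i\lambda-\sigma-(K-1)w^{-1}=\widehat M.\qedhere
\]
\end{proof}

Let $M$ be admissible and $q\in\R^2\setminus\{0\}$. Apply the equality case of \eqref{eq:jensen} to $P(X)=q^TXq+\zeta$ with $\Im\zeta>0$, and differentiate in $\zeta$. This gives
\[
\E\,(q^TMq+\zeta)^{-1}=(q^T\widehat Mq+\zeta)^{-1}.
\]
Hence $q^TMq$ is a Cauchy variable with center $\Re q^T\widehat Mq$ and width $\Im q^T\widehat Mq\ge c\|q\|^2$. It follows that for $r\in\R$, $\varepsilon>0$ and $L\ge1$,
\begin{equation}\label{eq:cauchy}
\begin{gathered}
\P(\|M\|>L)\le C/L,\qquad\P\big(|q^TMq-r|\le\varepsilon\|q\|^2\big)\le C\varepsilon,\\
\P\big(|q^TMq-r|\ge L\|q\|^2\big)\ge c/L .
\end{gathered}
\end{equation}

In the next two subsections $M_1,M_2,\dots$ are independent admissible matrices, not necessarily identically distributed, and $T_k$ is formed from $M_k$ as in \eqref{eq:M}. We write $\E_k$ and $\P_k$ for conditioning on $M_1,\dots,M_{k-1}$.

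\subsection{The growth of areas}

\begin{lemma}\label{lem:area}
For every frame $F$ and every $\ell\ge1$,
\[
\E\ln\frac{|T_\ell\cdots T_1F|}{|F|}\le\ell\,(\ln K+C\lambda)+C .
\]
\end{lemma}

\begin{proof}
Write $F_k=\binom{\Psi_k}{\Psi_{k-1}}$, with $F_1=F$ and $F_{k+1}=T_kF_k$. Put $N_k:=\Psi_k-w^{-1}\Psi_{k-1}$. For $q\in\C^2$ the number $\langle\Psi_{k-1}q,\Psi_kq\rangle$ is real, so by \eqref{eq:w}
\[
\Im\langle\Psi_{k-1}q,N_kq\rangle\ge c\|\Psi_{k-1}q\|^2 .
\]
Hence $c\|F_kq\|\le\|N_kq\|\le C\|F_kq\|$, and so $c|F_k|\le|\det N_k|\le C|F_k|$.

Now $\det N_{k+1}=P(M_k)$, where $P(X):=\det\big((X-w^{-1})\Psi_k-\Psi_{k-1}\big)$. Suppose that $\Im X\ge0$ and $(X-w^{-1})\Psi_kq=\Psi_{k-1}q$. Taking the imaginary part of the inner product with $\Psi_kq$ gives $\Psi_kq=0$. Then $\Psi_{k-1}q=0$ too, so $q=0$. Thus the equality case of \eqref{eq:jensen} applies. Since $P(\widehat M)=\det(wN_k)$,
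\[
\E_k\ln|\det N_{k+1}|=\ln|w_+w_-|+\ln|\det N_k| .
\]
Sum over $k$ and use \eqref{eq:w}.
\end{proof}

\subsection{The growth of vectors}\label{sec:vec}

The main estimate is that a single solution grows faster than the square root of an area.

\begin{proposition}\label{prop:vec}
Let $s:=1/\ln(1/\lambda)$. For every unit vector $\xi\in\R^4$ and every $\ell\ge4$,
\[
\E\ln\|T_\ell\cdots T_1\xi\|\ge\ell\,\big(\ln\sqrt K+cs\big)-C/s .
\]
\end{proposition}

\begin{proof}
Write $\xi_k=(\psi_k,\psi_{k-1})$, with $\xi_1=\xi$ and $\xi_{k+1}=T_k\xi_k$. Thus $\psi_{k+1}=M_k\psi_k-\psi_{k-1}$. If $\psi_k\ne0$, then for $L\ge1$
\begin{gather}
\P_k(\|\psi_{k+1}\|\ge L\|\psi_k\|)\ge c/L,\qquad\P_k(\|\psi_{k+1}\|\le\lambda\|\psi_k\|)\le C\lambda,\label{eq:step}\\
\P_k(|\psi_{k+1}^\pm|\le\lambda^2\|\psi_k\|)\le C\lambda .\label{eq:kick}
\end{gather}
The bounds \eqref{eq:step} follow from \eqref{eq:cauchy}, applied to $\psi_k^T\psi_{k+1}$. For \eqref{eq:kick}, condition also on the part $\Sigma$ of $M_k$. Then $\psi_{k+1}^\pm$ is a constant minus $u_\pm^TV\psi_k$, which is a Cauchy variable of width at least $\lambda\|\psi_k\|/\sqrt2$. This also shows that almost surely $\psi_k\ne0$ for $k\ge2$, and $\psi_k^\pm\ne0$ for $k\ge3$.

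Define the amplitudes $a_k:=\psi_k-w^{-1}\psi_{k-1}$. Since the $\psi_k$ are real, \eqref{eq:w} gives
\begin{equation}\label{eq:amp}
c\big(|\psi_k^\pm|+|\psi_{k-1}^\pm|\big)\le|a_k^\pm|\le C\big(|\psi_k^\pm|+|\psi_{k-1}^\pm|\big).
\end{equation}
They satisfy $a_{k+1}=wa_k+(M_k-\widehat M)\psi_k$. For $k\ge3$ put
\[
r_k^\pm:=\frac{a_{k+1}^\pm}{w_\pm a_k^\pm},\qquad
d_k:=\frac{|r_k^+-r_k^-|^2}{2(|r_k^+|^2+|r_k^-|^2)},\qquad
p_k:=\frac{\min_\pm|a_k^\pm|^s}{|a_k^+|^s+|a_k^-|^s}.
\]
Given the past, $r_k^\pm$ is an affine function of $M_k$ that takes the value $1$ at $\widehat M$. So \eqref{eq:jensen} gives
\begin{equation}\label{eq:sub}
\E_k\ln|r_k^\pm|\ge0,\qquad\E_k\ln\Big|\frac{r_k^++r_k^-}2\Big|\ge0 .
\end{equation}
We will follow the quantity
\[
\Phi_k:=\frac1s\ln\big(|a_k^+|^s+|a_k^-|^s\big),
\]
which by \eqref{eq:amp} differs from $\ln\|\xi_k\|$ by at most $C/s$.

\medskip\noindent\emph{Step 1: the drift.} We claim that
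\begin{equation}\label{eq:drift}
\E_k[\Phi_{k+1}-\Phi_k]\ge\ln\sqrt K+\frac s2\,p_k\,\E_kd_k .
\end{equation}
Drop the index $k$, and suppose that $|a^+|\ge|a^-|$; the other case is symmetric. By $|w_\pm|\ge\sqrt K$ and the concavity of the logarithm,
\begin{align}
\Phi_{k+1}-\Phi_k-\ln\sqrt K&\ge\frac1s\ln\big((1-p)|r^+|^s+p|r^-|^s\big)\notag\\
&\ge(1-2p)\ln|r^+|+\frac{2p}s\ln\frac{|r^+|^s+|r^-|^s}2 .\label{eq:concave}
\end{align}
Put $X:=\frac12\ln|r^+r^-|$ and $Y:=\ln|r^+/r^-|$. The function $t^{-2}\ln\cosh t$ is decreasing for $t>0$, and $s<2$. Hence
\begin{align*}
\frac1s\ln\frac{|r^+|^s+|r^-|^s}2&=X+\frac1s\ln\cosh\frac{sY}2\ \ge\ X+\frac s4\ln\cosh Y\\
&=\Big(1-\frac s2\Big)X+\frac s4\ln\frac{|r^+|^2+|r^-|^2}2\\
&\ge\Big(1-\frac s2\Big)X+\frac s2\ln\Big|\frac{r^++r^-}2\Big|+\frac s4\,d .
\end{align*}
The last line uses the identity $|(r^++r^-)/2|^2=(1-d)(|r^+|^2+|r^-|^2)/2$. Insert this in \eqref{eq:concave} and apply \eqref{eq:sub}. This proves \eqref{eq:drift}.

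\medskip\noindent\emph{Step 2: both channels are occupied.} Let $k\ge4$. By \eqref{eq:cauchy}, \eqref{eq:step} and \eqref{eq:kick}, with probability at least $1-C\lambda$ we have
\[
\|M_{k-1}\|\le\lambda^{-1},\qquad\|\psi_{k-2}\|\le\lambda^{-1}\|\psi_{k-1}\|,\qquad|\psi_k^\pm|\ge\lambda^2\|\psi_{k-1}\| .
\]
Then \eqref{eq:amp} gives $c\lambda^2\|\psi_{k-1}\|\le|a_k^\pm|\le C\lambda^{-1}\|\psi_{k-1}\|$. For small $\lambda$ the two amplitudes therefore differ by a factor of at most $\lambda^{-4}=e^{4/s}$. Hence
\begin{equation}\label{eq:p}
\P\big(p_k\ge(1+e^4)^{-1}\big)\ge1-C\lambda .
\end{equation}

\medskip\noindent\emph{Step 3: the channels do not move together.} Let $k\ge4$, and let $\mathcal A$ be the event that $\|\psi_{l+1}\|\ge L\|\psi_l\|$ for $l=k-1,k,k+1$. By \eqref{eq:step}, $\P(\mathcal A)\ge(c/L)^3$. We show that if $L$ is large and $\varepsilon$ is small, depending only on $K$ and $I$, then
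\begin{equation}\label{eq:d}
\max(d_k,d_{k+1})>\varepsilon^2\quad\text{on }\mathcal A .
\end{equation}
Suppose not, and let $l\in\{k,k+1\}$. On $\mathcal A$ we have $\|\xi_l\|\le2\|\psi_l\|$, so $\|a_{l+1}\|\ge cL\|a_l\|$ by \eqref{eq:amp}. Thus $\max_\pm|r_l^\pm|\ge cL$. From $d_l\le\varepsilon^2$ we get $|r_l^+/r_l^--1|\le C\varepsilon$, so both $|r_l^+|$ and $|r_l^-|$ are at least $cL$. Since $\psi_{l+1}$ is real,
\[
|\Im a_{l+1}^\pm|\le|\psi_l^\pm|\le C|a_l^\pm|\le\frac CL\,|a_{l+1}^\pm| .
\]
The four numbers $a_{k+1}^\pm$ and $a_{k+2}^\pm$ thus have arguments within $C/L$ of $\pi\mathbb Z$. On the other hand,
\[
\frac{a_{k+2}^+\,a_{k+1}^-}{a_{k+2}^-\,a_{k+1}^+}=\frac{w_+}{w_-}\cdot\frac{r_{k+1}^+}{r_{k+1}^-},
\]
and by \eqref{eq:w} the argument of the right side is at distance at least $c-C\varepsilon$ from $\pi\mathbb Z$. This is a contradiction for large $L$ and small $\varepsilon$, which proves \eqref{eq:d}.

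\medskip
With $L$ and $\varepsilon$ fixed, \eqref{eq:p} and \eqref{eq:d} give, for small $\lambda$ and $k\ge4$,
\[
\E[p_kd_k+p_{k+1}d_{k+1}]\ge\frac{\varepsilon^2}{1+e^4}\big((c/L)^3-C\lambda\big)\ge c .
\]
Now sum \eqref{eq:drift} over $4\le k\le\ell$. The first three steps cost only a constant, since $\|T_k^{-1}\|\le1+\|M_k\|$ and \eqref{eq:cauchy} give $\E\ln\|\xi_4\|\ge-C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slow}}

Lemma~\ref{lem:area} and Proposition~\ref{prop:vec} show that, for independent admissible matrices and every flag $f$,
\[
\E\Lambda(T_\ell\cdots T_1,f)\ge\ell\,\big(cs-C\lambda-\ln\sqrt K\big)-C/s,
\]
with constants depending only on $K$ and $I$. Since $\lambda/s\to0$ as $\lambda\to0$, there are $\lambda_0,c_1>0$ such that for $\lambda<\lambda_0$, $\kappa=c_1s$ and a suitable $\ell=\ell(\lambda)$,
\begin{equation}\label{eq:block0}
\E\Lambda(T_\ell\cdots T_1,f)\ge\ell\,\big(5\kappa-\ln\sqrt K\big).
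\end{equation}

Fix $\lambda$, $\ell$ and $D$, and return to the actual matrices \eqref{eq:M}. We claim that there are a neighborhood $\cU$ of $\varrho_\lambda$ and an $n_0$ such that
\begin{equation}\label{eq:block}
\E\Lambda(T_{n+\ell}\cdots T_{n+1},f)\ge\ell\,\big(4\kappa-\ln\sqrt K\big)
\end{equation}
for all $\varrho\in\cU$, $E\in I$, $n\ge n_0$ and all flags $f$. Otherwise \eqref{eq:block} fails along sequences $\varrho^{(k)}\to\varrho_\lambda$, $n_k\to\infty$, $E_k\to E$ and $f^{(k)}\to f$. By Lemma~\ref{lem:limit}, along a subsequence the independent matrices $M_{n_k+1},\dots,M_{n_k+\ell}$ converge in law to independent admissible ones. By \eqref{eq:mom} and \eqref{eq:cocycle} the corresponding values of $\Lambda$ are uniformly integrable. So their expectations converge, in contradiction with \eqref{eq:block0}.

Let $Y$ be the random variable on the left of \eqref{eq:block} minus the constant on the right. Then $\E Y\ge0$, and $\E e^{|Y|/6}\le C$ by \eqref{eq:mom} and \eqref{eq:cocycle}. Hence $\E e^{-tY}\le e^{Ct^2}$ for $0<t\le1/12$, uniformly in $f$. Split $T_n\cdots T_h$ into such blocks and at most $n_0+\ell+1$ further factors. The flag entering a block is independent of that block. So \eqref{eq:cocycle} gives
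\[
\E\exp\Big(-t\big[\Lambda(T_n\cdots T_h,f_h)-n(4\kappa-\ln\sqrt K)\big]\Big)\le Ce^{Ct^2n},
\]
where the constant in the exponent does not depend on $h$. For small $t$, Markov's inequality yields
\[
\P\Big(\Lambda(T_n\cdots T_h,f_h)\le n(3\kappa-\ln\sqrt K)\Big)\le Ce^{-cn}.
\]
By \eqref{eq:mom}, the two correction terms in Lemma~\ref{lem:green} add up to more than $\kappa n$ with probability at most $Ce^{-cn}$. This proves \eqref{eq:slow}.\qed

\section{Singularity of the spectral measures}

Although the Green function decays too slowly for localization, it still decays exponentially along the ray. As in \cite[Sect.~6]{AW06}, this excludes absolutely continuous spectrum. Here we also extract a bound on the dimension.

\subsection{Exponential decay along the ray}

\begin{lemma}\label{lem:decay}
Let $\varrho_\lambda\in\cR_D$ and let $I'$ be a compact interval. There are a neighborhood $\cU$ of $\varrho_\lambda$ in $\cR_D$ and $c>0$ such that for all $\varrho\in\cU$, $E\in I'$ and $n\ge h\ge0$,
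\[
\E\|G_n(x_h,x_n;E)\|^{1/4}\le C(h)\,e^{-cn}.
\]
\end{lemma}

\begin{proof}
Let $g_{a,b}(k,l)$ be the block at $(x_k,x_l)$ of the resolvent, at $E$, of the restriction of $H$ to $(\cC(x_b)\setminus\cC(x_{a-1}))\times\{1,2\}$. Here $\cC(x_{-1}):=\emptyset$. For $a\le k<m<b$, the resolvent identity gives
\begin{equation}\label{eq:factor}
g_{a,b}(k,b)=g_{a,m-1}(k,m-1)\ g_{a,b}(m,m)\ g_{m+1,b}(m+1,b).
\end{equation}
The two outer factors are independent of each other and of $V_{x_m}$. Put $\phi(a,b):=\E\|g_{a,b}(a,b)\|^{1/4}$. Averaging over $V_{x_m}$ with \eqref{eq:fm}, we find a constant $C_*=C_*(D)$ such that $\phi\le C_*$ and
\[
\phi(a,b)\le C_*\,\phi(a,m-1)\,\phi(m+1,b).
\]
In the same way, $\E\|G_n(x_h,x_n;E)\|^{1/4}\le C_*^2\,\phi(h+2,n)$ for $n\ge h+2$. It therefore suffices to find one length $b-a$ for which $\phi(a,b)\le1/(2C_*)$, uniformly in $a\ge1$.

Call $m$ a barrier if both diagonal entries of $V_{x_m}$ exceed $R$ in modulus. For large $R$ this has probability at most $1/2$, for all $\varrho\in\cR_D$. For $\varrho$ in a neighborhood of $\varrho_\lambda$, which depends on $R$, it has probability at least some $p_R>0$.

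Condition on the event that a given $m$ is the first barrier strictly between $a$ and $b$. The matrices $V_x$ remain independent, and each one other than $V_{x_m}$ is conditioned on an event of probability at least $1/2$. So \eqref{eq:fm} remains valid, with four times the constant, for Green functions that do not involve $V_{x_m}$. We have $g_{a,b}(m,m)=(V_{x_m}-W)^{-1}$, where
\[
W:=E-\sigma+\Sigma_m+g_{a,m-1}(m-1,m-1)+g_{m+1,b}(m+1,m+1).
\]
By the half-moment bounds, with conditional probability at least $1-CR^{-1/8}$ we have $\|W\|\le R/2$, and both outer factors in \eqref{eq:factor} (with $k=a$) have norm at most $R^{1/4}$. In that case $\|g_{a,b}(a,b)\|\le2R^{-1/2}$. The Cauchy--Schwarz inequality and \eqref{eq:fm} now give
\[
\phi(a,b)\le2R^{-1/8}+C\big(R^{-1/8}+(1-p_R)^{b-a-1}\big)^{1/2}.
\]
Choose first $R$ and then $b-a$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

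Choose a compact interval $I'\subset(1-2\sqrt K,2\sqrt K-1)$ that contains $I$ in its interior. Take $\lambda_0$ and $c_1$ from Theorem~\ref{thm:slow} for $I'$. Let $\cU$ be so small that this theorem and Lemma~\ref{lem:decay} apply, and that the support of every $\varrho\in\cU$ meets $(-1,1)$. Then $I$ lies in the spectrum of $H$ almost surely, by Lemma~\ref{lem:spec} below.

Fix $y=(x_h,j)$. Theorem~\ref{thm:cont} gives \eqref{eq:holder} with $\alpha=c_0/\ln(1/\lambda)$, where $c_0:=c_1/(4\ln K)$. By the mass distribution principle, the restriction of $\mu_y$ to $I$ vanishes on Borel sets of dimension less than $\alpha$.

For the upper bound let $E\in I'$. Since $G_n(y,y;E)$ is real, \eqref{eq:res2} gives
\[
\Im G(y,y;z_n)\le\|G_n(z_n)-G_n(E)\|+\|S_n\|\,\|G_n(x_n,y;z_n)\|^2 .
\]
By \eqref{eq:compare}, \eqref{eq:S} and Lemma~\ref{lem:decay}, the right side is at most $e^{-cn}$ except with probability $Ce^{-cn}$. Here $c$ does not depend on $y$ or on $\varrho\in\cU$. By \eqref{eq:av} and the Cauchy--Schwarz inequality, there is thus a $\tau\in(0,1/2)$, independent of $y$ and $\varrho$, with
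\[
\E\big(\Im G(y,y;E+i\eta_n)\big)^{1/2}\le C\eta_n^{\tau}.
\]

For large $n$, cover $I$ by disjoint intervals $J\subset I'$ of length $\eta_n$. For $E\in J$ we have $\Im G(y,y;E+i\eta_n)\ge\mu_y(J)/(2\eta_n)$. Integrating over $E$ gives
\[
\E\sum_J\mu_y(J)^{1/2}\le C\eta_n^{\tau-1/2}.
\]
Put $\beta:=1-\tau$. The intervals with $\mu_y(J)\le\eta_n^\beta$ have expected total mass at most $C\eta_n^{\beta/2+\tau-1/2}=C\eta_n^{\tau/2}$, which is summable in $n$. There are at most $\eta_n^{-\beta}$ other intervals. Almost surely, $\mu_y$-almost every $E\in I$ lies in one of these for all large $n$. The set of such $E$ has Hausdorff dimension at most $\beta$.

There are countably many sites, so (b) follows. By (b), on $I$ every $\mu_y$ has no atoms and is singular with respect to Lebesgue measure. The vectors $\delta_y$ form a basis, and this proves (a).\qed

\appendix

\section{Some basic properties of the canopy ladder}\label{app:graph}

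\emph{Planarity.} A finite tree can be drawn in a disc with all its vertices on the boundary circle. Draw an inverted copy outside a larger concentric circle, and join corresponding vertices by radial segments. This shows that the graphs $\cC(x_n)\times\{1,2\}$ are planar. They exhaust $\cL$, so $\cL$ is planar.

\emph{Unimodularity.} In $\cC(x_n)\times\{1,2\}$ the fraction of sites in layer $h$ tends to $(K-1)K^{-h-1}$. So $\cL$, rooted in layer $h$ with this probability, is the local limit of these finite graphs. Such limits are unimodular \cite{AL,BS}.

\emph{Recurrence.} The two edges lying over $\{x_n,x_{n+1}\}$ separate the sites over $x_0$ from infinity. These cutsets are disjoint for different $n$, so the Nash-Williams criterion applies.

\begin{lemma}\label{lem:spec}
If $v$ is in the support of $\varrho$, then almost surely the spectrum of $H$ contains $v+[-2\sqrt K-1,\,2\sqrt K+1]$.
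\end{lemma}

\begin{proof}
The interval $[-2\sqrt K-1,2\sqrt K+1]$ is the spectrum of the adjacency operator on the product of the $(K+1)$-regular tree with an edge. The ladder $\cL$ contains infinitely many disjoint copies of every ball of that graph. Given the radius and $\varepsilon>0$, almost surely the potential is within $\varepsilon$ of $v$ throughout one of them. Finitely supported approximate eigenfunctions can therefore be transferred to $\cL$, and Weyl's criterion applies.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that recurrence, planarity and unimodularity together do not force localization. It leaves several matters open.

The ladder has exponential volume growth. Our result therefore says nothing about graphs of regular polynomial growth, which are the subject of \cite{SWZ}, nor about transitive graphs.

The densities we treat form a neighborhood of a narrow Cauchy density, and the compactness argument gives no estimate of its size. We expect the same conclusion for the uniform law at weak disorder, but have not proved it. The main missing piece is a replacement for Lemma~\ref{lem:limit}.

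Finally, we have not determined the level statistics of the finite ladders $\cC(x_n)\times\{1,2\}$. On finite trees they are Poissonian \cite{AW06}, and the proof rests on decay faster than $K^{-n/2}$. Theorem~\ref{thm:slow} shows that this input fails on the ladder, which makes it a candidate for statistics that are neither Poissonian nor those of a classical random matrix ensemble.

\end{document}
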